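\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[Non-convergence of generators]{A short proof of the non-convergence of
generators in the scaling limit of classical continuous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the diffusive scaling of equilibrium density fluctuations of
interacting Brownian particles in $\R^d$, $d\ge1$. Grothaus, Kondratiev,
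Lytvynov and R\"ockner proved that the scaled Dirichlet forms converge to an
Ornstein--Uhlenbeck form, whereas the generators do not converge in $L^2$, as
conjectured by Brox, Rost and Spohn. Their proof of non-convergence rests on a
second order high temperature expansion of the correlation functions. We give a
short proof which uses no expansion. It shows that convergence would force the
virial seen by an added particle to be deterministic, and hence the potential
to vanish. The argument works throughout the low activity high temperature
regime and admits non-integrable singularities, such as that of the
Lennard--Jones potential. A direct proof of the convergence of the Dirichlet
forms is included.
\end{abstract}

\maketitle

\section{Introduction}

Brownian particles in $\R^d$ which interact through a pair potential $\phi$ at
inverse temperature $\beta$ are described informally by the system
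\[
dx_i(t)=-\beta\sum_{j\ne i}\nabla\phi(x_i(t)-x_j(t))\,dt+\sqrt2\,dB_i(t).
\]
The Gibbs measure $\mu$ of $\phi$ is reversible for this dynamics. If space is
scaled by $\epsilon$ and time by $\epsilon^{2}$, the density fluctuations form
a distribution valued Markov process with Dirichlet form
${\mathcal E}_\epsilon$ and generator $-H_\epsilon$. The expected limit as
$\epsilon\to0$ is a generalized Ornstein--Uhlenbeck process, whose generator we
denote by $-H$.

This scaling was studied by T.~Brox \cite{Br80}, H.~Rost \cite{Ro} and H.~Spohn
\cite{Sp86}. They conjectured that $H_\epsilon$ does not approach $H$ in $L^2$,
so that a time average is needed to identify the limit. Building on the
configuration space analysis of \cite{AKR98}, M.~Grothaus, Yu.~G.~Kondratiev,
E.~Lytvynov and M.~R\"ockner showed that the forms ${\mathcal E}_\epsilon$
converge \cite[Theorem 5.3]{GKLR}, and they settled the conjecture
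\cite[Theorem 6.3]{GKLR}. The second theorem is the hard one, and it is our main
subject. We know of no proof other than the original, which occupies the three
appendices of \cite{GKLR}. There the correlation functions are shown to be twice
differentiable in $\beta$, a coercivity identity is established on the
configuration space, and the limit of the squared norm of
$(H-H_\epsilon)\la f,\cdot\ra$ is expanded to order $\beta^2$. Its positivity is
read off from the leading coefficient.

We prove positivity without computing anything about the dependence on $\beta$.
The function $(H-H_\epsilon)\la f,\cdot\ra$ is a sum of one-particle and
two-particle terms. We pair it with test variables, bounded in $L^2$, which
record how it changes when a particle is added. If its norm tended to zero, the
virial $\sum_{z\in\gamma}z\cdot\nabla\phi(z)$ would be constant for
$\mu$-almost every configuration $\gamma$. Adding one more particle then gives
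$z\cdot\nabla\phi(z)=0$, and so $\phi=0$. For the existence of the limit we
replace the general coercivity identity by one integration by parts in finite
dimensions.

The tools have the following origins. The test variables are the innovations of
\cite{BMP08}, called divergences in \cite{DeF14}. Lower bounds on fluctuations
obtained by inserting particles go back to J.~Ginibre \cite{Gi67}; see
\cite{DF24} for a treatment by the Georgii--Nguyen--Zessin equation and
\cite{ST24} for Poisson functionals. The closest work is that of F.~Frommer and
M.~Hanke \cite{FH26}, who show that pair statistics of Gibbs processes in large
balls have variance of volume order. They assume a non-integrable repulsive
core, whereas the potentials of \cite[Theorem 6.3]{GKLR} are integrable, and we
do not use their results. The formula for the limit, and the idea of reducing it
to the pair correlation function by integration by parts, are taken from
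\cite{GKLR}. Formulas of this kind are known in physics for the high frequency
elastic moduli of a fluid \cite{ZM65}.

The paper contains the following:
\begin{itemize}
\item A proof of the non-convergence of generators (Theorem \ref{thgen}). It is
given in Appendices \ref{aA}--\ref{aC}, which replace the three appendices of
\cite{GKLR}.
\item An extension of that result, by the same proof, from sufficiently small
$\beta$ to the whole low activity high temperature regime, and from integrable
to singular potentials (Remark \ref{rmfull}).
\item A proof of the convergence of Dirichlet forms (Theorem \ref{thform}) which
does not quote the central limit theorem of Brox. It is independent of the proof
of Theorem \ref{thgen}.
\end{itemize}
From \cite{GKLR} we use only the definitions of the objects involved. The other
inputs are the classical facts (G1)--(G3) below. The tightness theorem and the
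conditional theorem on convergence in law in \cite{GKLR} are not treated here.

\section{Gibbs states}

\subsection{The low activity high temperature regime}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, let
$\D:=C_0^\infty(\R^d)$, and put $\la h,\gamma\ra:=\sum_{x\in\gamma}h(x)$. We
write $\gamma\cup x$ and $\gamma\setminus x$ for adding and removing a point,
and $\gamma-x$ for the translate of $\gamma$. The norm of $L^p(\R^d)$ is
$\|\cdot\|_p$. The letter $C$ denotes finite constants which do not depend on
$\epsilon$ or on the volume $\Lambda$.

Let $\phi:\R^d\to\R\cup\{\infty\}$ be even and measurable, and let
$E(\eta):=\sum_{\{x,y\}\subset\eta}\phi(x-y)$ for finite $\eta$. As in
\cite{GKLR}, the activity is $1$ and $\beta\ge0$. Throughout we assume:
\begin{description}
\item[(S)] There is $B\ge0$ with $E(\eta)\ge-B|\eta|$ for all finite $\eta$.
\item[(UI)] $e^{2\beta B+1}\,\|e^{-\beta\phi}-1\|_1<1$.
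\end{description}
In particular, $\phi$ is bounded from below. For an open ball $\Lambda$ centered
at the origin, $\mu_\Lambda$ is the probability measure with expectation
\[
\E_\Lambda F:=\frac1{Z_\Lambda}\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}
F(\zeta)\,e^{-\beta E(\zeta)}\,d\zeta ,
\]
where an $n$-tuple $\zeta$ is identified with the set of its entries. Put
\[
\lambda_x(\gamma):=\prod_{y\in\gamma}e^{-\beta\phi(x-y)} .
\]
The following facts are classical.
\begin{description}
\item[(G1)] (\cite{Ru63}, \cite[Section 4.2]{Ru69}) The correlation functions
$\rho^{(n)}_\Lambda$ of $\mu_\Lambda$ are bounded by $\xi^n$, with $\xi$
independent of $\Lambda$. As $\Lambda\nearrow\R^d$ they converge pointwise to
the correlation functions $\rho^{(n)}$ of a translation invariant measure $\mu$,
the weak limit of $\mu_\Lambda$. We write $\E$ for its expectation,
$\rho:=\rho^{(1)}$ and $\rho_2(z):=\rho^{(2)}(z,0)$.
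\item[(G2)] (\cite{Ru70}, \cite{K99}, \cite{NZ79}) $\mu$ is a Gibbs measure,
that is, for measurable $G\ge0$,
\begin{equation}\label{gnz}
\E\sum_{x\in\gamma}G(x,\gamma\setminus x)=\int\E[\lambda_x\,G(x,\cdot)]\,dx .
\end{equation}
The same holds for $\mu_\Lambda$, with the integral taken over $\Lambda$.
\item[(G3)] (\cite[Theorem 4.4.8]{Ru69}) $\rho_2-\rho^2\in L^1(\R^d)$.
\end{description}
The last fact is what makes the compressibility
$\chi:=\rho+\int(\rho_2-\rho^2)\,dz$ well defined. We recall in Remark
\ref{rmchi} why $\rho$ and $\chi$ are positive. If $\phi$ is isotropic, then so
is $\rho_2$, because the sets $\Lambda$ are balls.

\subsection{Bounds on correlation functions}

By (G1) and (UI), $\sum_{y\in\gamma}|e^{-\beta\phi(x-y)}-1|$ is integrable. So
the product $\lambda_x$ converges almost surely, and it is almost surely
positive if $\phi$ is finite almost everywhere. For $p\ge1$ the function
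$a_p:=(e^{-p\beta\phi}-1)^+$ is integrable, since $\phi$ is bounded from below.
Expanding the product, we get
\begin{equation}\label{mom}
\E\lambda_x^p\le\E\prod_{y\in\gamma}(1+a_p(x-y))\le e^{\xi\|a_p\|_1}<\infty .
\end{equation}
Iterating \eqref{gnz} and applying H\"older's inequality gives, for almost every
$\eta=\{x_1,\dots,x_n\}$,
\begin{equation}\label{wb}
\rho^{(n)}(\eta)=e^{-\beta E(\eta)}\,\E[\lambda_{x_1}\cdots\lambda_{x_n}]
\le C_n\,e^{-\beta E(\eta)} .
\end{equation}
Both bounds hold for $\mu_\Lambda$ with the same constants.

\section{Scaled Dirichlet forms and their generators}

For $f\in\D$ let $f_\epsilon(x):=\epsilon^{d/2}f(\epsilon x)$. The fluctuation
field $X_\epsilon:\Gamma\to\D'$ is given by
\[
\la f,X_\epsilon\ra:=\la f_\epsilon,\gamma\ra-\rho\int f_\epsilon\,dx ,
\]
and $\mu_\epsilon$ denotes its law under $\mu$. By (G3) and dominated
convergence,
\begin{equation}\label{var}
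\E\la f,X_\epsilon\ra^2=\rho\|f\|_2^2+\int(\rho_2(z)-\rho^2)
\int f(q)f(q+\epsilon z)\,dq\,dz\;\longrightarrow\;\chi\|f\|_2^2 .
\end{equation}
Let $\nu$ be the centered Gaussian measure on $\D'$ under which
$\la f,\cdot\ra$ has variance $\chi\|f\|_2^2$.

Consider cylinder functions $F=\Phi(\la f_1,\cdot\ra,\dots,\la f_N,\cdot\ra)$
and $G=\Theta(\la f_1,\cdot\ra,\dots,\la f_N,\cdot\ra)$ on $\D'$, where
$f_i\in\D$ and $\Phi,\Theta\in C_b^\infty(\R^N)$. Put
$a_{ij}:=\nabla f_i\cdot\nabla f_j$ and
$P_{ij}:=(\partial_i\Phi\,\partial_j\Theta)(\la f_1,\cdot\ra,\dots,\la f_N,\cdot\ra)$.
The scaled form and the Ornstein--Uhlenbeck form of \cite{GKLR} are
\begin{equation}\label{forms}
{\mathcal E}_\epsilon(F,G)=\sum_{i,j}\E\Big[P_{ij}(X_\epsilon)\,
\epsilon^d\sum_{x\in\gamma}a_{ij}(\epsilon x)\Big],\qquad
{\mathcal E}_\nu(F,G)=\rho\sum_{i,j}\int a_{ij}\,dx\int P_{ij}\,d\nu .
\end{equation}

We need the generators only on linear functions. For a smooth, compactly
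supported vector field $v$, the logarithmic derivative of $\mu$ along $v$ is
\cite{AKR98}
\[
J_v(\gamma):=\la\dv v,\gamma\ra-\beta\sum_{\{x,y\}\subset\gamma}
\nabla\phi(x-y)\cdot(v(x)-v(y)).
\]
For $f\in\D$ put $v_\epsilon(x):=\epsilon^{d/2-1}(\nabla f)(\epsilon x)$, so that
$\dv v_\epsilon=(\Delta f)_\epsilon$. In the unscaled variable $\gamma$, the
formulas for $H_\epsilon$ and $H$ in \cite[Sections 4 and 5]{GKLR} read
\begin{equation}\label{gens}
(H_\epsilon\la f,\cdot\ra)(X_\epsilon)=-J_{v_\epsilon},\qquad
(H\la f,\cdot\ra)(X_\epsilon)=-\frac\rho\chi\,\la(\Delta f)_\epsilon,\gamma\ra .
\end{equation}
Here we used $\int\Delta f\,dx=0$. We take \eqref{gens} as the definition of the
left hand sides, so the further conditions which \cite{GKLR} imposes in order to
construct the dynamics play no role.

\section{Convergence of the forms}

\begin{theorem}\label{thform}
Assume {\rm(S)} and {\rm(UI)}. Then
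${\mathcal E}_\epsilon(F,G)\to{\mathcal E}_\nu(F,G)$ as $\epsilon\to0$, for all
cylinder functions $F,G$ as above.
\end{theorem}

\begin{remark}
This is \cite[Theorem 5.3]{GKLR}, where it is deduced from the convergence of
$\mu_\epsilon$ in a weighted Sobolev space, quoted from \cite{Br80}. Only one
characteristic function is needed, and we estimate it with Ruelle's contraction
argument for the Kirkwood--Salsburg equations \cite{Ru63}. Obtaining a central
limit theorem from a complex perturbation of the activity is a classical device;
see \cite{ZP23} for a recent proof by cluster expansion.
\end{remark}

\begin{pf}
Fix $\Lambda$ and a real $h\in\D$. For finite $\eta\subset\Lambda$ and $t\in\R$
put
\[
k_t(\eta):=\frac1{Z_\Lambda}\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}
e^{it\la h,\eta\cup\zeta\ra-\beta E(\eta\cup\zeta)}\,d\zeta,\qquad
\psi(t):=k_t(\varnothing)=\E_\Lambda e^{it\la h,\gamma\ra}.
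\]
Then $\psi'(t)=i\int_\Lambda h(x)k_t(\{x\})\,dx$. By (S), every nonempty $\eta$
contains a point $x$ with $\lambda_x(\eta\setminus x)\le e^{2\beta B}$. Let
$x=x(\eta)$ be the lexicographically first one. Expanding
$\lambda_x(\zeta)=\prod_{y\in\zeta}(1+(e^{-\beta\phi(x-y)}-1))$ gives, on
nonempty configurations,
\[
k_t=M_t\big(\psi(t)\alpha+Kk_t\big).
\]
Here $\alpha$ is the indicator of the singletons, $M_t$ is multiplication by
$e^{ith(x(\eta))}$, and
\[
(Kk)(\eta):=\lambda_x(\eta\setminus x)\sum_{m\ge0}\frac1{m!}\int_{\Lambda^m}
k((\eta\setminus x)\cup\zeta)\prod_{y\in\zeta}(e^{-\beta\phi(x-y)}-1)\,d\zeta ,
\]
where a term with empty argument of $k$ is omitted. Use the norm
$\sup_{\eta\neq\varnothing}\kappa^{-|\eta|}|k(\eta)|$ with
$\kappa:=e^{2\beta B+1}$. The function $k_t$ has finite norm by (S), and
$\|K\|\le\exp(\kappa\|e^{-\beta\phi}-1\|_1-1)<1$ by (UI). Hence
\[
k_t=\psi(t)\,r_t,\qquad r_t:=\sum_{n\ge0}(M_tK)^nM_t\alpha .
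\]
Termwise differentiation gives
$\|\partial_t^2r_t\|\le\|h\|_\infty^2\sum_n(n+1)^2\|K\|^n\le C\|h\|_\infty^2$.
Therefore $\psi=e^\ell$, where $\ell(0)=0$,
$\ell'(t)=i\int_\Lambda h(x)r_t(\{x\})\,dx$ and
$|\ell'''|\le C\|h\|_1\|h\|_\infty^2$. Apply Taylor's formula to $\ell(1)$, use
that $\exp$ is $1$-Lipschitz on the left half-plane, and let
$\Lambda\nearrow\R^d$. We obtain
\[
\Big|\E\,e^{i(\la h,\gamma\ra-\E\la h,\gamma\ra)}
-e^{-\frac12\Var\la h,\gamma\ra}\Big|\le C\|h\|_1\|h\|_\infty^2 .
\]
For $h=f_\epsilon$ the right hand side is $O(\epsilon^{d/2})$. By \eqref{var} and
linearity in $f$, the vector $(\la f_i,X_\epsilon\ra)_{i\le N}$ converges in law
to the corresponding vector under $\nu$. Thus
$\E P_{ij}(X_\epsilon)\to\int P_{ij}\,d\nu$. Again by \eqref{var},
\[
\epsilon^d\sum_{x\in\gamma}a_{ij}(\epsilon x)
=\rho\int a_{ij}\,dx+\epsilon^{d/2}\la a_{ij},X_\epsilon\ra
\longrightarrow\rho\int a_{ij}\,dx\quad\text{in }L^2(\mu).
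\]
Since $P_{ij}$ is bounded, the assertion follows from \eqref{forms}.
\end{pf}

\section{Non-convergence of the generators}

The proof of the following theorem is in Appendix \ref{aC}. It uses one lemma
from each of Appendices \ref{aA} and \ref{aB}.

\begin{theorem}\label{thgen}
Let $\beta>0$, and let $\phi(x)=V(|x|)$ for $x\neq0$, with
$V\in C^2(0,\infty)$. Assume {\rm(S)}, {\rm(UI)} and
\begin{equation}\label{M}
\int\big(|x|\,|\nabla\phi|+|x|^2|\nabla\phi|^2+|x|^2|\nabla^2\phi|\big)\,
e^{-\beta\phi}\,dx<\infty .
\end{equation}
Then for all $f\in\D$
\[
\lim_{\epsilon\to0}\|(H-H_\epsilon)\la f,\cdot\ra\|^2_{L^2(\mu_\epsilon)}
=R_\phi(\beta)\,\|\Delta f\|_2^2 ,
\]
where
\[
R_\phi(\beta):=\rho-\frac{\rho^2}\chi
+\frac\beta2\int z_1^2\,\partial_1^2\phi(z)\,\rho_2(z)\,dz .
\]
If $V\not\equiv0$, then $R_\phi(\beta)>0$.
\end{theorem}

\begin{remark}\label{rmfull}
(i) Theorem 6.3 of \cite{GKLR} asserts this limit for $\beta\in[0,\beta_0]$,
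and, if $\mu$ is not Poisson, positivity on some interval $(0,\beta_1]$. (The
square on the norm is missing in the statement there but present in the proof.)
Its hypotheses include that $\phi$ is isotropic and $C^2$ off the origin, that
(S) and (UI) hold at $\beta_0$, that $|x|^2|\nabla^2\phi|\in L^1$, and that
$x\cdot\nabla\phi\in L^2$. These imply ours for every $\beta\in(0,\beta_0]$.

Indeed, (UI) persists when $\beta$ decreases, $e^{-\beta\phi}$ is bounded, and
$|x||\nabla\phi|=|x\cdot\nabla\phi|$ by isotropy. Since
$\int_0^\infty r^{d+1}|V''|\,dr<\infty$, the derivative $V'$ has a limit at
infinity, which is $0$ by the $L^2$ condition. Hence
$|V'(r)|\le\int_r^\infty|V''|$, and
\[
\int_0^\infty r^d|V'|\,dr\le\frac1{d+1}\int_0^\infty r^{d+1}|V''|\,dr<\infty .
\]
This gives \eqref{M}. If $\beta=0$ or $V\equiv0$, then $\mu$ is Poisson,
$\rho=\chi=1$, and the two functions in \eqref{gens} coincide. So Theorem
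\ref{thgen} contains the theorem of \cite{GKLR}, with $\beta_1=\beta_0$.

\noindent
(ii) Unlike \cite[Theorem 6.3]{GKLR}, we do not assume $\phi\in L^1\cap L^2$.
For example, the Lennard--Jones potential in $\R^3$ satisfies \eqref{M} for
every $\beta>0$, and is covered whenever (UI) holds.
\end{remark}

\appendix

\section{Test variables for adding a particle}\label{aA}

Write $D_xF(\gamma):=F(\gamma\cup x)-F(\gamma)$. Let $g\in\D$, and let
$U:\Gamma\to\R$ be bounded, measurable and \emph{local}, which means that it
depends only on the points in some ball $\{|y|\le r\}$. Put
\[
u_x(\gamma):=g_\epsilon(x)\,U(\gamma-x),\qquad
T_\epsilon(\gamma):=\sum_{x\in\gamma}u_x(\gamma\setminus x)
-\int u_x(\gamma)\lambda_x(\gamma)\,dx .
\]

\begin{lemma}\label{leT}
We have $\sup_{\epsilon>0}\E T_\epsilon^2<\infty$, and for all $F\in L^2(\mu)$
\begin{equation}\label{dual}
\E[FT_\epsilon]=\int\E[\lambda_x\,u_x\,D_xF]\,dx .
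\end{equation}
\end{lemma}

\begin{pf}
By (G1) and \eqref{mom}, both terms of $T_\epsilon$ lie in $L^2(\mu)$, also when
$u_x$ is replaced by $|u_x|$. So \eqref{gnz} applies to
$G(x,\gamma)=u_x(\gamma)F(\gamma\cup x)$, and this gives \eqref{dual}.

Since $\lambda_y(\gamma\cup x)=e^{-\beta\phi(x-y)}\lambda_y(\gamma)$, we have
\[
D_xT_\epsilon(\gamma)=u_x(\gamma)+\sum_{y\in\gamma}D_xu_y(\gamma\setminus y)
-\int\Big(D_xu_y(\gamma)+u_y(\gamma\cup x)\,(e^{-\beta\phi(x-y)}-1)\Big)
\lambda_y(\gamma)\,dy .
\]
Now $|u_y|\le C\epsilon^{d/2}$, and $D_xu_y=0$ unless $|x-y|\le r$. With the
integrable function $m:=1_{\{|\cdot|\le r\}}+|e^{-\beta\phi}-1|$, it follows that
\[
|D_xT_\epsilon|\le C\epsilon^{d/2}\Big(1+\#\{y\in\gamma:|x-y|\le r\}
+\int m(x-y)\lambda_y\,dy\Big).
\]
By (G1), \eqref{mom} and Minkowski's inequality,
$\|D_xT_\epsilon\|_{L^2(\mu)}\le C\epsilon^{d/2}$ uniformly in $x$. Taking
$F=T_\epsilon$ in \eqref{dual} and using the Cauchy--Schwarz inequality, we get
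$\E T_\epsilon^2\le C\epsilon^{d/2}\|g_\epsilon\|_1=C\|g\|_1$.
\end{pf}

\begin{remark}\label{rmchi}
The density $\rho=\E\lambda_0$ is positive, since otherwise $\gamma=\varnothing$
and $\lambda_0=1$ almost surely. For $U=1$, formula \eqref{dual} gives
$\E[\la g,X_\epsilon\ra T_\epsilon]=\rho\|g\|_2^2$. Together with \eqref{var} and
the bound on $T_\epsilon$, this yields the known fact that $\chi>0$
\cite{Gi67}.
\end{remark}

\section{Second moment of the logarithmic derivative}\label{aB}

For gradient fields $v$, the second formula below is the case of linear
functions in \cite[Theorem B.1]{GKLR}. We prove it in the way one proves the two
formulas for the Fisher information equal: we integrate $J_v$ by parts against
itself.

\begin{lemma}\label{leJ}
Let the assumptions of Theorem \ref{thgen} hold. Let
$v\in C_0^\infty(\R^d,\R^d)$ and $h\in\D$, and put $\delta_zv(y):=v(y+z)-v(y)$.
Then $J_v\in L^2(\mu)$, and
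\begin{align}
\E[\la h,\gamma\ra J_v]&=-\rho\int v\cdot\nabla h\,dx,\label{J1}\\
\E J_v^2&=\rho\|\dv v\|_2^2+\frac\beta2\iint
\delta_zv(y)\cdot\nabla^2\phi(z)\,\delta_zv(y)\;\rho_2(z)\,dy\,dz .\label{J2}
\end{align}
\end{lemma}

\begin{pf}
Write $\nabla_v:=\sum_{x\in\gamma}v(x)\cdot\nabla_x$ and $w:=(v\cdot\nabla)v$.
Then $\nabla_v\la h,\gamma\ra=\la v\cdot\nabla h,\gamma\ra$, and
\begin{multline}\label{dJ}
\nabla_vJ_v=\la v\cdot\nabla\dv v,\gamma\ra-\beta\sum_{\{x,y\}\subset\gamma}
\Big((v(x)-v(y))\cdot\nabla^2\phi(x-y)(v(x)-v(y))\\
+\nabla\phi(x-y)\cdot(w(x)-w(y))\Big).
\end{multline}
We claim that, for $F=\la h,\cdot\ra$ and for $F=J_v$,
\begin{equation}\label{ibp}
\E[FJ_v+\nabla_vF]=0 .
\end{equation}

Each of $F$, $FJ_v$ and $\nabla_vF$ is a finite sum of sums over tuples of at
most four distinct points of $\gamma$. The corresponding kernels are absolutely
integrable against the bound \eqref{wb}. To see this, note that the increments of
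$v$ and $w$ are at most $C|x-y|$ and vanish unless $x$ or $y$ lies in the support
of $v$. Keep the factor $e^{-\beta\phi(x-y)}$ of \eqref{wb} for each pair that
carries derivatives of $\phi$, bound the other factors by a constant, and apply
\eqref{M}. The middle term of \eqref{M} accounts for the same pair occurring
twice. In particular, $J_v\in L^2(\mu)$. By (G1) and dominated convergence, it is
now enough to prove \eqref{ibp} for $\mu_\Lambda$ with $\Lambda$ containing the
support of $v$, and we may fix the number $n$ of particles.

On $\Lambda^n$ put $p:=e^{-\beta E}$ and ${\bf v}:=(v(x_1),\dots,v(x_n))$. Off
the diagonals $\{x_i=x_j\}$ we have
\[
\dv(pF{\bf v})=p\,(FJ_v+\nabla_vF).
\]
Let $\theta:\R^d\to[0,1]$ be smooth, equal to $0$ near the origin and to $1$
outside the unit ball, and put $\theta_s:=\prod_{i<j}\theta((x_i-x_j)/s)$. The
field $\theta_spF{\bf v}$ is $C^1$, and its $i$-th component vanishes when $x_i$
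is near $\partial\Lambda$. Hence
\[
\int_{\Lambda^n}\theta_s\,p\,(FJ_v+\nabla_vF)=-\int_{\Lambda^n}pF\,\nabla_v\theta_s .
\]
Since $v$ is Lipschitz, $\nabla_v\theta_s$ is bounded uniformly in $s$, and it
vanishes unless $|x_i-x_j|\le s$ for some $i\neq j$. Letting $s\to0$ proves
\eqref{ibp}.

For $F=\la h,\cdot\ra$ this is \eqref{J1}. For $F=J_v$, take the expectation of
\eqref{dJ}. The term containing $w$ contributes nothing, because
$\int(w(y+z)-w(y))\,dy=0$ for every $z$. The other two terms give \eqref{J2}.
\end{pf}

\section{Proof of the non-convergence theorem}\label{aC}

\begin{pf}[Proof of Theorem \ref{thgen}]
Put $g:=\Delta f$. By \eqref{gens}, the squared norm in question is
$\E W_\epsilon^2$, where
\[
W_\epsilon:=J_{v_\epsilon}-\frac\rho\chi\,\la g_\epsilon,\gamma\ra,\qquad
\dv v_\epsilon=g_\epsilon .
\]

\medskip\noindent{\bf The limit.}
By \eqref{var} and \eqref{J1},
\[
\E\la g_\epsilon,\gamma\ra^2\to\chi\|g\|_2^2,\qquad
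\E[\la g_\epsilon,\gamma\ra J_{v_\epsilon}]=\rho\|g\|_2^2 .
\]
Let $\hat f$ be the unitary Fourier transform of $f$. By Plancherel's theorem
in the variable $y$, the double integral in \eqref{J2} for $v=v_\epsilon$ equals
\[
\iint|\hat f(k)|^2\,\frac{|e^{i\epsilon k\cdot z}-1|^2}{\epsilon^2}\,
\big(k\cdot\nabla^2\phi(z)k\big)\,\rho_2(z)\,dz\,dk .
\]
The fraction is at most $(k\cdot z)^2$ and converges to it, so \eqref{wb} and
\eqref{M} allow us to pass to the limit. By isotropy,
\[
\int(k\cdot z)^2\big(k\cdot\nabla^2\phi(z)k\big)\rho_2(z)\,dz
=|k|^4\int z_1^2\,\partial_1^2\phi(z)\,\rho_2(z)\,dz .
\]
Since $\int|k|^4|\hat f|^2\,dk=\|g\|_2^2$, expanding the square gives
$\E W_\epsilon^2\to R_\phi(\beta)\|g\|_2^2$. In particular, $R_\phi(\beta)\ge0$.

\medskip\noindent{\bf Positivity.}
Suppose that $R_\phi(\beta)=0$, and choose $f\neq0$ radial. Let $U$ be bounded
and local, and form $T_\epsilon$ from $g$ and $U$. Since $W_\epsilon\to0$ in
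$L^2(\mu)$, Lemma \ref{leT} gives $\E[W_\epsilon T_\epsilon]\to0$.

We compute this limit a second time. Adding a particle at $x$ changes
$W_\epsilon$ by
\[
D_xW_\epsilon(\gamma)=\Big(1-\frac\rho\chi\Big)g_\epsilon(x)
-\beta\sum_{z\in\gamma-x}\nabla\phi(z)\cdot\delta_zv_\epsilon(x).
\]
By \eqref{dual} and translation invariance,
\[
\E[W_\epsilon T_\epsilon]=\E\Big[\lambda_0U\Big(\Big(1-\frac\rho\chi\Big)\|g\|_2^2
-\beta\sum_{z\in\gamma}\nabla\phi(z)\cdot I_\epsilon(z)\Big)\Big],
\]
where
\[
I_\epsilon(z):=\int g(q)\,\frac{\nabla f(q+\epsilon z)-\nabla f(q)}\epsilon\,dq .
\]
We have $|I_\epsilon(z)|\le C|z|$. Since $f$ is radial, the matrix
$\int g\,\nabla^2f\,dq$ is a multiple of the identity, and its trace is
$\|g\|_2^2$. Thus $I_\epsilon(z)\to\|g\|_2^2\,z/d$. Dominated convergence
applies, because by \eqref{gnz}, \eqref{wb} and \eqref{M}
\[
\E\Big[\lambda_0\sum_{z\in\gamma}|z|\,|\nabla\phi(z)|\Big]
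=\int|z|\,|\nabla\phi(z)|\,\rho_2(z)\,dz<\infty .
\]
As $\|g\|_2\ne0$, we conclude that
\[
\E[\lambda_0U\Psi]=0,\qquad\text{where}\quad
\Psi(\gamma):=1-\frac\rho\chi-\frac\beta d\sum_{z\in\gamma}z\cdot\nabla\phi(z).
\]
This holds for every bounded local $U$. The local events form an algebra which
generates the $\sigma$-algebra of $\Gamma$, and $\lambda_0>0$ almost surely.
Hence $\Psi=0$ almost surely.

Finally, apply \eqref{gnz} to $G(z,\gamma)=1_{\{\Psi(\gamma\cup z)\neq0\}}$. The
left hand side is $0$ and $\lambda_z>0$, so $\Psi(\gamma\cup z)=0$ for almost
every $(z,\gamma)$. Subtracting $\Psi(\gamma)=0$ leaves
\[
|z|\,V'(|z|)=z\cdot\nabla\phi(z)=0\quad\text{for almost every }z .
\]
So $V$ is constant, and (UI) forces $V\equiv0$.
\end{pf}

\end{document}
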